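# The mod 2 cohomology ring of the symmetric space $E_8/Ss(16)$

Claude

*Autonomous unpublished manuscript*

> ABSTRACT. We determine this ring, its Steenrod operations and its Betti numbers. It has dimension 3751, and it is described by congruences among the 3751 fixed points of a subgroup $(\mathbb Z/2)^5$ of $E_8$.

## 1. Introduction

Let $G$ be the compact Lie group $E_8$ and $K=Ss(16)$ its semispin subgroup. The 128-dimensional symmetric space $X=G/K$ is Cartan's EVIII, the largest Rosenfeld plane. We identify it with the conjugacy class of involutions having trace $-8$ on $\mathfrak g$. Coefficients are $\mathbb F_2$ unless others are shown.

There is a subgroup $A\cong(\mathbb Z/2)^5$ of $G$ whose weight spaces in $\mathfrak g$ are the Lie algebras of 31 maximal tori $T_\chi$, one for each nonzero $\chi\in H^1(BA)$. A fixed point $g\in X^A$ normalizes each $T_\chi$. We write $T_\chi(g)$ for the subtorus $\{tgt^{-1}g^{-1}:t\in T_\chi\}$.

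**Theorem 1.**

(a) *The set $X^A$ has 3751 points, $H_A^*(X)$ is free over $H^*(BA)$, and $\dim H^*(X)=3751$.*

(b) *Let $\mathcal F$ be the ring of functions $f:X^A\to H^*(BA)$ such that*
$$\sum_{v\in V}f(vg)\equiv0 \pmod{\chi^k}$$
*for all $\chi\ne0$, all $g\in X^A$ and all subgroups $V\cong(\mathbb Z/2)^k$ of $T_\chi(g)$. Let the Steenrod squares act pointwise on $\mathcal F$. Then, as algebras over the Steenrod algebra,*
$$H_A^*(X)\cong\mathcal F,\qquad H^*(X)\cong\mathcal F/H^{>0}(BA)\mathcal F .$$

(c) *Put $\gamma=t^{17}+t^{23}+t^{27}+t^{29}+t^{35}+t^{37}+t^{41}+t^{47}$. The Poincaré polynomial of $H^*(X)$ is*
$$
\begin{aligned}
p(t)=\frac{1-t^{31}}{1-t}\Big[&\big((1-t^{32})^2+\gamma\big)(1+t^2)(1+t^3)(1+t^5)(1+t^9)(1+t^{15})\\
&-t\big((1-t^{32})(1-t^{34})+t\gamma\big)\frac{(1-t^{18})(1-t^{30})}{(1-t^2)(1-t^{16})}\\
&+t^{32}(1-t^4)(1-t^{30})\Big].
\end{aligned}
$$

Very little of this is visible at other primes.

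**Corollary 1.** *$H^*(X;\mathbb Z)$ is the direct sum of $\mathbb Z^{135}$ and 1808 nonzero cyclic 2-groups.*

*Proof.* Since $K$ has no odd torsion, $H^*(X;\mathbb Z[1/2])$ embeds in the cohomology of the flag manifold of $G$. It is therefore free, of rank $|W_G|/|W_K|=135$ [Bo]. Now apply the universal coefficient theorem. ∎

Field [F] computed the Chow ring of $Gl(2n,\mathbb C)/SO(2n,\mathbb C)$. She pointed out that symmetric spaces lacked a Lie-theoretic answer comparable to that of Kac [Kac] for groups. At the prime 2 this gap is already present in ordinary cohomology. The space $X$ is the $E_8$ counterpart of Field's example, since both come from a Chevalley involution. It is a deformation retract of the complex symmetric space $G_{\mathbb C}/K_{\mathbb C}$.

The mod 2 cohomology of nine of the twelve exceptional symmetric spaces was found by Borel, Hirzebruch, Araki, Toda, Watanabe, Ishitoya and Nakagawa; see [Mim], [Pi]. The closest result to ours is Nakagawa's computation for EVI [N]. For EVIII, the rational Betti numbers are given in [Pi] and the rational ring in [JRT]. Hoekzema [H] records the mod 2 problem as open. We do not compute the Chow ring of $G_{\mathbb C}/K_{\mathbb C}$, or the orders of the cyclic groups in Corollary 1.

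Passing to 3-connected covers, as we do, is a method of Toda, Kono and Ishitoya. The step from freeness to congruences is that of Chang and Skjelbred [CS]. The main work is to prove freeness. We reduce it to the Cohen–Macaulay property of the Koszul homology of a deformed determinantal ideal.

## 2. Basic results

We write $HS$ for Hilbert series, $\Lambda$ for exterior algebras and $\sigma$ for the cohomology suspension. Let $\kappa$ generate $H^4(BG;\mathbb Z)$. For a closed subgroup $\Gamma\subset G$, let $B\tilde\Gamma$ be the homotopy fibre of $\kappa:B\Gamma\to K(\mathbb Z,4)$, with loop group $\tilde\Gamma$. There is a fibration $X\to B\tilde K\to B\tilde G$. Put
$$R=H^*(B\tilde K),\qquad Y=H^*(B\tilde G),\qquad L=\Omega X .$$

**Theorem 2** (known results).

(i) [T], [KM] *We have*
$$H^*(G)=\mathbb F_2[x_3,x_5,x_9,x_{15}]/(x_3^{16},x_5^8,x_9^4,x_{15}^4)\otimes\Lambda(x_{17},x_{23},x_{27},x_{29}),$$
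*with $x_5=Sq^2x_3$, $x_9=Sq^4x_5$ and $x_{17}=Sq^8x_9$. Modulo decomposables, $Sq^2x_{15}=x_{17}$, $Sq^8x_{15}=x_{23}$, $Sq^4x_{23}=x_{27}$ and $Sq^2x_{27}=x_{29}$.*

(ii) [KK] *$H_*(\Omega G)$ is an exterior algebra on generators of degrees $2,4,8,14$, tensored with a polynomial algebra on generators of degrees $16,22,26,28,34,38,46,58$.*

(iii) [IKT] *$H^*(K)$ has Hilbert series $\prod_{n=1}^{15}(1+t^n)$, and its generator of degree 1 has height 16. The images of $x_3,x_5,x_9$ in $H^*(Spin(16))$ generate $\mathbb F_2[x_3,x_5,x_9]/(x_3^8,x_5^4,x_9^2)$.*

(iv) [KI] *$Y$ is polynomial on classes $y_j$ of degrees $j=16,24,28,30,31,34,36,40,48$ and $j=2^i+1$, $i\ge5$.*

(v) [JM], [HHP], [FP] *$\Omega G$ is a conjugation space with fixed set $L$. The resulting ring isomorphism $H^{2*}(\Omega G)\to H^*(L)$ takes $Sq^{2i}$ to $Sq^i$.*

The isomorphism in (v) is natural for equivariant maps. Pointwise multiplication of loops is equivariant, so it is an isomorphism of Hopf algebras.

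We also use a standard consequence of the structure theorems of Borel and Milnor–Moore.

**(P)** If a connected commutative Hopf algebra over $\mathbb F_2$ has Hilbert series $\prod(1+t^{n})$, with the exponents $n$ distinct, then it has at most one nonzero primitive in each of these degrees and none in any other degree.

**Theorem 3** (Alekseevskii, Thompson; see [Al], [Gr]). *The subgroup $A$ exists. Its centralizer $P$ is a nonabelian group of order $2^{15}$, and $N_G(A)/P=GL(A)$. As a $GL(A)$-module, $P/A$ is the exterior square of $A$ or of its dual.*

An element $h\in A$ acts on $T_\chi$ by inversion if $\chi(h)\ne0$, and lies in $T_\chi$ otherwise. In particular $A\setminus\{1\}\subset X$. For a maximal torus $T$, the 2-torsion $T[2]$ is the $E_8$ lattice mod 2, with its nondegenerate quadratic form $q$. An involution of $T$ has trace $-8$ if $q=0$ and trace $24$ if $q=1$.

**Lemma 1.** *$X^A$ has 3751 points. If $\theta\in X^A\setminus A$, the elements of $\theta A$ outside $X$ form a coset of a subgroup of order 8 in $A$.*

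*Proof.* We have $X^A=X\cap P$. The nonzero vectors of $P/A$ form two $GL(A)$-orbits, of sizes 155 and 868. The groups $T_\chi[2]\subset P$ account for an invariant set of at most $31\cdot15$ of these vectors, which must be the smaller orbit. Squaring defines an equivariant map $P/A\to A$ which is trivial on that orbit. It is nontrivial on the other orbit because $P$ is nonabelian.

So the involutions of $P\setminus A$ lie in 155 cosets $\tau A$, with $\tau\in T_\chi[2]\setminus\ker\chi$ for some $\chi$. The 16 elements of such a coset outside $T_\chi$ are $T_\chi$-conjugate to elements of $A$, so they lie in $X$. Since $\ker\chi$ is a maximal totally singular subspace, $q$ is a nonconstant affine function on $\tau\ker\chi$. Exactly 8 of those 16 elements therefore lie in $X$. The total is $31+155\cdot24=3751$. ∎

Fix $\theta\in X^A\setminus A$ and take $K$ to be its centralizer, so that $A\subset K$. Let $a\in H^2(BK)$ classify the double cover $Spin(16)\to K$. The nontrivial element $\nu$ of its kernel acts on $\mathbb R^{16}$ by $-1$. Put
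$$b=Sq^1a,\qquad c=Sq^2b,\qquad d=Sq^4c .$$

**Lemma 2.**

(a) *$K$ contains a subgroup $T[2]$ on which $a=q$ and $\kappa\equiv q^2 \pmod 2$.*

(b) *On $A$ we have $a=uv$ for independent characters $u,v$. Every lift of $\ker u$ to $Spin(16)$ acts on $\mathbb R^{16}$ by the regular representation.*

*Proof.* Let $h\in K$ be an involution with lift $\tilde h$. Its trace on $\mathfrak k=\Lambda^2\mathbb R^{16}$ is the average of the traces of $h$ and $h\theta$ on $\mathfrak g$. If $\tilde h^2=\nu$, this trace is 8. If $\tilde h^2=1$, then $\tilde h$ has trace $0$, $\pm8$ or $\pm16$ on $\mathbb R^{16}$, and so trace $-8$, $24$ or $120$ on $\mathfrak k$. Thus, for $h\neq\theta$, the class $a$ is nonzero on $\langle h\rangle$ exactly when just one of $h,h\theta$ lies in $X$.

For (a), take a maximal torus $T$ inverted by $\theta$. Then $T\theta\subset X$, which gives $a=q$. The class $\kappa$ restricts on $BT$ to the quadratic form of the lattice, which gives $\kappa\equiv q^2$.

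For (b), Lemma 1 shows that $a$ is the indicator function of a nontrivial coset of a subgroup of index 4. So $a=uv$. Each nontrivial element of $\ker u$ has trace $-8$ on $\mathfrak k$, so its lifts have trace 0 on $\mathbb R^{16}$. ∎

The class $\kappa$ vanishes on $BA$. Indeed, $H^4(BA;\mathbb Z)$ injects into $H^4(BA)$, and the positive-degree invariants of $GL(A)$ begin in degree 16. Hence $B\tilde A\simeq BA\times K(\mathbb Z,3)$. Choosing a lift $BA\to B\tilde K$ gives a homomorphism $\rho:R\to H^*(BA)$ with
$$\rho a=uv,\quad \rho b=uv^2+u^2v,\quad \rho c=uv^4+u^4v,\quad \rho d=uv^8+u^8v. \tag{1}$$

The ring $Y$ is coherent. The Hilbert series of a finitely presented graded $Y$-module is $HS(Y)$ times a polynomial, whose value at 1 is the rank of the module.

**Lemma 3.** *$R$ is a finitely presented $Y$-module of rank 3751.*

*Proof.* The Serre spectral sequences with fibres $X$ and $G/A$ show that $R$ and $H^*(B\tilde A)$ are finitely presented over $Y$. The Hilbert series of $H^*(B\tilde A)$ shows that it has positive rank, so $Y\to H^*(B\tilde A)$ is injective.

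Now compare the Serre spectral sequence of $B\tilde K\to B\tilde G$ with that of its pullback to $B\tilde A$. After passing to fraction fields, the second is obtained from the first by extending scalars. So the rank of $R$ equals the rank of $H_A^*(X)$ over $H^*(BA)$. By the localization theorem this is $|X^A|$. ∎

We turn to the commutative algebra. Let
$$Q=\mathbb F_2[a,b,c,d,m,e]/(d^2),$$
with generators of degrees $2,3,5,9,15,16$. Let $\mathcal K$ be the Koszul complex over $Q$ with exterior generators $s_n$ of degree $n$ and
$$
\begin{aligned}
\partial s_8&=b^3+a^2c,&\partial s_{12}&=bc^2+a^2d,&\partial s_{14}&=c^3+b^2d,\\
\partial s_{18}&=be+a^2m+c^2d,&\partial s_{20}&=ce+b^2m,&\partial s_{24}&=de+c^2m.
\end{aligned}\tag{2}
$$
There is a second grading, called *length*, in which $e$ has length 2 and all other generators have length 1.

**Proposition 1.** *$H(\mathcal K)$ is a Cohen–Macaulay $Q$-module of dimension 2, and*
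$$(1-t^{30})(1-t^{31})\,HS(H(\mathcal K))=p(t).$$

*Proof.* Apart from the term $c^2d$, the elements (2) are the $2\times2$ minors $\Delta_{ij}$ of
$$(n_{ri})=\begin{pmatrix}b&c&d&m\\ a^2&b^2&c^2&e\end{pmatrix}.$$
Write $\epsilon_{ij}$ for the exterior generator corresponding to $\Delta_{ij}$. In Steps 2 and 3 we work over the subring $Q'$ generated by $a^2,b,c,d,m,e$, over which $Q$ is free on $1,a$. Let $\mathcal K_1$ be the complex (2) over $Q'$, and $\mathcal K_0$ the Koszul complex on the minors.

*Step 1: the generic matrix.* Let $S=\mathrm{Sym}(U\otimes W)$, with $\dim U=2$ and $\dim W=4$, and let $I$ be the ideal of minors. The ring $S/I$ is Cohen–Macaulay of dimension 5. By the Eagon–Northcott resolution, the Koszul 1-cycles are generated by the eight elements
$$z^r_{ijk}=n_{ri}\epsilon_{jk}+n_{rj}\epsilon_{ik}+n_{rk}\epsilon_{ij}.$$

The kernel of $H_1\to(S/I)\otimes\Lambda^2W$ is the kernel of $\mathrm{Sym}^2I\to I^2$. The Rees algebra of $I$ is defined by the linear relations and the Plücker relation [BV, §9]. So this kernel is generated by the nonzero class
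$$\pi=\Delta_{12}\epsilon_{34}+\Delta_{13}\epsilon_{24}+\Delta_{14}\epsilon_{23}.$$
The linear relations say that $(n_{ri})$ annihilates an alternating $4\times4$ matrix with Pfaffian $\pi$. Hence every variable kills $\pi$.

The image of $H_1$ in $(S/I)\otimes\Lambda^2W$ is
$$
\begin{aligned}
N&=\bigoplus_{n\ge1}\mathrm{Sym}^nU\otimes\operatorname{im}\big(\mathrm{Sym}^{n-1}W\otimes\Lambda^3W\to \mathrm{Sym}^nW\otimes\Lambda^2W\big)\\
&=\bigoplus_nH^0\big(\mathbb P^1\times\mathbb P^3,\ \mathcal O(n)\boxtimes\Omega^2(n+2)\big).
\end{aligned}\tag{3}
$$
By the Künneth formula and Bott's formula for $\Omega^2$, valid in every characteristic, these sheaves have no $H^1$ or $H^2$. So $N$ has depth at least 4. It is locally free of rank 3 over $S/I$ away from the origin.

*Step 2: specialization.* The ring $Q'$ is the quotient of $S$ by
$$n_{22}+n_{11}^2,\qquad n_{23}+n_{12}^2,\qquad n_{13}^2 .$$
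These elements cut $S/I$ down to the surface $b=c=d=a^2m=0$, so they form a regular sequence on $S/I$. They are also regular on $N$: at each stage the quotient of $N$ has positive depth and is Cohen–Macaulay away from the origin, so it has no embedded primes.

Therefore $H_0(\mathcal K_0)$ is Cohen–Macaulay of dimension 2, and there is an exact sequence
$$0\to\mathbb F_2\pi\to H_1(\mathcal K_0)\to\bar N\to0, \tag{4}$$
where all associated primes of $\bar N=N\otimes_SQ'$ have dimension 2. The class $\pi$ has degree 33 and length 4.

*Step 3: deformation.* Filter $\mathcal K_1$ by the number of factors $m,e,\epsilon_{i4}$. The associated graded complex is $\mathcal K_0$. The identities
$$c\cdot c^2d=d\Delta_{23},\qquad b^2\cdot c^2d=bd\Delta_{13},\qquad d\cdot c^2d=0,\qquad c^2\cdot c^2d=cd\Delta_{23}$$
show that each $z^r_{ijk}$ becomes a cycle $\tilde z^r_{ijk}$ of $\mathcal K_1$ after adding a multiple of $d$ of lower filtration. It follows that $\operatorname{gr}H_0(\mathcal K_1)=H_0(\mathcal K_0)$, and that $\operatorname{gr}H_1(\mathcal K_1)$ is a quotient of $H_1(\mathcal K_0)$. In particular $H_0(\mathcal K_1)$ is Cohen–Macaulay of dimension 2.

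Away from the origin some $n_{ri}$ is a unit. The cycles $\tilde z$ and Nakayama's lemma then show that three of the elements (2) generate the whole ideal. So $H_1(\mathcal K_1)$ is locally free of rank 3 over $H_0(\mathcal K_1)$ there, and has the same multiplicity as $H_1(\mathcal K_0)$. By (4), the kernel of $H_1(\mathcal K_0)\to\operatorname{gr}H_1(\mathcal K_1)$ lies in $\mathbb F_2\pi$. Again by (4), the socle of $H_1(\mathcal K_1)$ is concentrated in degree 33 and length 4.

In this bidegree $H_1(\mathcal K_0)$ is spanned by the eight elements $n_{r'l}z^r_{ijk}$, where $r'\ne r$ and $\{i,j,k,l\}=\{1,2,3,4\}$. By (3), their images in $N$ span a space of dimension 3. So $H_1(\mathcal K_1)$ has dimension at most 4 in this bidegree. The map $H_1(\mathcal K_1)\to H_0(\mathcal K_1)^6$ sends
$$
\begin{aligned}
m\tilde z^2_{123}&\longmapsto a^2m\,\epsilon_{23}+b^2m\,\epsilon_{13}+c^2m\,\epsilon_{12},\\
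e\tilde z^1_{123}+m\tilde z^2_{123}&\longmapsto c^2d\,\epsilon_{23},\\
c^2\tilde z^1_{124}&\longmapsto c^2(b\epsilon_{24}+c\epsilon_{14}+m\epsilon_{12}+d\epsilon_{23}),\\
b^2\tilde z^1_{134}&\longmapsto b^2(b\epsilon_{34}+d\epsilon_{14}+m\epsilon_{13}).
\end{aligned}
$$
The only relations of length 3 in $H_0(\mathcal K_1)$ are the six elements (2). Hence $c^2m$, $c^2d$, $bc^2$ and $b^3$ are nonzero there, and the four images are independent.

The map is thus injective in this bidegree. Its target has zero socle, so $H_1(\mathcal K_1)$ has positive depth. We also see that $\operatorname{gr}H_1(\mathcal K_1)=H_1(\mathcal K_0)$.

*Step 4: duality.* Return to $Q$, which is Gorenstein of dimension 5, and put $H_j=H_j(\mathcal K)$. Self-duality of $\mathcal K$ gives a spectral sequence
$$\operatorname{Ext}^i_Q(H_j,Q)\Longrightarrow H_{6-i-j},\qquad 3\le i\le5 .$$
Since $H_0$ is Cohen–Macaulay, we obtain $H_3=\operatorname{Ext}^3(H_0,Q)$ and $H_2=\operatorname{Ext}^3(H_1,Q)$. These canonical duals have depth 2, and $H_j=0$ for $j>3$.

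Since $H_1$ has positive depth, $\operatorname{Ext}^5(H_1,Q)=0$. The module $\operatorname{Ext}^4(H_1,Q)$ has finite length, because $H_1$ is Cohen–Macaulay away from the origin. The spectral sequence embeds it in $H_1$, so it also vanishes. Thus $H_1$ is Cohen–Macaulay.

*Step 5: the Hilbert series.* Put
$$\Phi(x)=\frac{1+(t^{17}+t^{23}+t^{27}+t^{29})x-t^{32}x^2}{(1-t^3x)(1-t^5x)(1-t^9x)(1-t^{15}x)} .$$
By (3) and exactness of the Koszul complex of $W$, the series of $S/I\oplus N$ is $(\Phi(1)-t\Phi(t))/(1-t)$. By Steps 2 and 3, the series of $H_0\oplus H_1$ is
$$h(t)=(1+t^2)\Big[t^{33}+(1-t^6)(1-t^{10})(1-t^{18})\frac{\Phi(1)-t\Phi(t)}{1-t}\Big].$$
The canonical module of $Q$ is $Q(-32)$, and the product of the $s_n$ has degree 96. So Step 4 gives $H_2\oplus H_3$ the series $t^{96+3-32}h(1/t)$. Collecting terms in $(1-t^{30})(1-t^{31})\big(h(t)+t^{67}h(1/t)\big)$ gives $p(t)$. ∎

Note that $p(1)=31\,(256-135)=3751$, the number found in Lemma 1.

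## 3. Proof of Theorem 1

We will show that $R$ is free over $Y$. Put $y=y_{16}$. We form the cone of $y$ on the cochains of $B\tilde K$ and show that the differential $d_2$ in its Rothenberg–Steenrod spectral sequence is (2). The equality $p(1)=|X^A|$ then leaves no room for later differentials, and Proposition 1 gives freeness.

Choose models in which $\tilde K\to\tilde G$ is a surjective fibration of topological groups with kernel $L$. Let $\omega=\sigma y\in H^{15}(\tilde K)$. By Theorem 2,
$$H_*(L)=\Lambda(t_1,t_2,t_4,t_7)\otimes\mathbb F_2[t_8,t_{11},t_{13},t_{14},t_{17},t_{19},t_{23},t_{29}]. \tag{5}$$

**Lemma 4.** *We have $\omega\ne0$ and $\omega^2=0$. The Hopf algebra $\mathcal H$ dual to $H^*(\tilde K)/(\omega)$ is, as an algebra,*
$$\mathbb F_2[t_8]/(t_8^4)\otimes\Lambda(t_1,t_2,t_4,t_7,t_{11},t_{13},t_{14},t_{17},t_{19},t_{23})\otimes\Lambda(t_{2^i}:i\ge5).$$
*The map $H_*(L)\to\mathcal H$ is onto through degree 23, and $\sigma y_{2^i+1}$ is dual to $t_{2^i}$ for $i\ge5$.*

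*Proof.* By (P), the primitives $x_3^8,x_5^4,x_9^2,x_{17}$ vanish on $K$. In the Serre spectral sequence of $K(\mathbb Z,2)\to\tilde K\to K$, the powers $\iota,\iota^2,\iota^4,\iota^8$ of the fundamental class transgress to $x_3,x_5,x_9,0$. Moreover $H^*(K)$ is free over the Hopf subalgebra that these generate. Hence
$$E_\infty=H^*(K)/(x_3,x_5,x_9)\otimes\Lambda(\iota x_3^7,\iota^2x_5^3,\iota^4x_9)\otimes\mathbb F_2[\iota^8],$$
and
$$HS(H^*(\tilde K))=\prod_{i\ge0}(1+t^{2^i})\prod_{n\in\{7,11,13,14,15,17,19,23\}}(1+t^n). \tag{6}$$

The same calculation for $\tilde G$ shows that its reduced cohomology below degree 27 is spanned by $x_{15}=\sigma y$ and $x_{23}$. It also shows that $H^*(\tilde G)$ has image $\mathbb F_2[\iota^{16}]$ in the cohomology of the fibre. The $\sigma y_j$ form a simple system of generators of $H^*(\tilde G)$. So $\sigma y_{33}$ restricts to $\iota^{16}$, and by (P) its iterated squares are the classes $\sigma y_{2^i+1}$.

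By (5) and (6), $H^{14}(\tilde K)$ and $H^{14}(L)$ have the same dimension. So nothing transgresses to $x_{15}$ in $L\to\tilde K\to\tilde G$, and $\omega\neq0$. By (P), $\omega^2=0$. Applying (P) to $H^*(K)/(x_3,x_5,x_9)$ shows that $x_{23}$ vanishes on $\tilde K$. The spectral sequence of this last fibration now shows that $H^*(\tilde K)/(\omega)\to H^*(L)$ is injective through degree 23.

Multiplication $L\times K(\mathbb Z,2)\to\tilde K$ is an H-map, since $B\tilde K\to BK$ is a principal fibration. It induces a map of Hopf algebras
$$H^*(\tilde K)/(\omega)\to H^*(L\times K(\mathbb Z,2)).$$
By (P) and the preceding paragraphs, this map is injective on primitives, hence injective. Thus $\mathcal H$ is commutative, and by Borel's theorem it is a tensor product of monogenic algebras. It agrees with (5) through degree 21, and it has an indecomposable in each degree $2^i\ge32$. Together with (6), this determines it. ∎

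For a connected topological group $\Gamma$, let $C(\Gamma)$ be the normalized total complex of the cochains $C^*(\Gamma^\bullet)$ on its nerve. This is a differential graded algebra with cohomology $H^*(B\Gamma)$. Filtering by simplicial degree gives the spectral sequence $E_r(\Gamma)$ of the standard filtration $B_s\Gamma$ of $B\Gamma$ [RS]. Its $E_2$-term is the commutative ring $\operatorname{Ext}_{H_*(\Gamma)}(\mathbb F_2,\mathbb F_2)$, and $d_r$ raises the filtration $F^s$ by $r$. Steenrod squares act on the spectral sequence. They commute with the differentials and satisfy the Cartan formula.

Represent $y$ by a cocycle in $F^1C(\tilde G)$, and form the filtered $C(\tilde K)$-module
$$D=C(\tilde K)\oplus C(\tilde K)\eta,$$
where $\eta$ has filtration 0 and coboundary $y$. Its $E_1$-term is the cobar complex with coefficients in $\Lambda(\omega)$. By change of rings, its $E_2$-term is $E=\operatorname{Ext}_{\mathcal H}(\mathbb F_2,\mathbb F_2)$. There is an exact sequence of $E_2(\tilde K)$-modules
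$$E_2(\tilde K)\xrightarrow{\,y\,}E_2(\tilde K)\to E\xrightarrow{\,\tau\,}E_2(\tilde K), \tag{7}$$
in which $\tau$ preserves filtration and lowers degree by 15. By Lemma 4,
$$E=\Lambda(d)\otimes\mathbb F_2[a,b,c,m,s_8,s_{12},s_{14},s_{18},s_{20},s_{24}]\otimes\mathbb F_2[\bar y_{34},\ \bar y_{2^i+1}:i\ge5].$$
Here $m$ has degree 15. The generator $\bar y_{34}$ has filtration 2 and all the others have filtration 1. By Theorem 2(iii), the generators $a,b,c,d$ represent the classes of the same names in $R$. Put $e=s_8^2$.

Sending $\eta$ to zero gives a filtered map $D\to C(L)$, and hence a map from $E$ to
$$E_2(L)=\mathbb F_2[a,b,c,s_8]\otimes\Lambda(d,m,s_{12},s_{14},s_{18},s_{20},s_{24},s_{30}).$$
This map is injective in all degrees at most 25 other than 24. So we may compute $d_2$ of the generators of degree at most 24 in $E_2(L)$.

Under Theorem 2(v), the generators $a,b,c,d,s_8,s_{12},s_{14},m$ correspond to the suspensions of $x_3,x_5,x_9,x_{17},x_{15},x_{23},x_{27},x_{29}$. Theorem 2(i) and the Adem relations give, in $E_2(L)$,
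$$
\begin{gathered}
Sq\,a=a+b,\quad Sq\,b=b+c,\quad Sq\,c=c+d,\quad Sq\,d=d,\\
Sq\,s_8=s_8+d+s_{12}+s_{14}+m,\\
Sq^1s_{12}=0,\quad Sq^1s_{14}=m,\quad Sq^im=0\ \ (1\le i\le4).
\end{gathered}\tag{8}
$$

**Lemma 5.** *For $j=24,28,34,36,40,48$, the class $y_j$ lies in $F^2R$. For $j\ne34$, its leading term $\bar y_j\in E$ is $s_{j/2}^2$ modulo $\bar y_{33}$. For $j=34$, the leading term may be taken as the generator $\bar y_{34}$.*

*Proof.* We saw that $\sigma y_{24}=x_{23}$ vanishes on $\tilde K$. The other suspensions vanish by (6) and (P). So $y_j\in F^2R$.

In $H^*(\tilde G)$, the class $\sigma y_j$ is a nonzero primitive of odd degree, hence indecomposable. Suspension is injective on odd-degree indecomposables of a simply connected H-space [Br]. So some $h\in H_{j-2}(\Omega\tilde G)$ pairs nontrivially with $\sigma^2y_j$. By (5), the image of $h$ in $H_*(L)$ is decomposable. Its suspension therefore vanishes in $H_*(B_2L)$.

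Let $Z$ be the mapping cone of $\Sigma\Omega\tilde G\to\Sigma L\subset B_2L$. The null-homotopy of $\Omega\tilde G\to\tilde K$ gives a map $Z\to B_2\tilde K$ carrying the cone into $B_1\tilde K$. The composite to $B\tilde G$ is the collapse onto $\Sigma^2\Omega\tilde G$ followed by evaluation. The class $\Sigma^2h$ lifts to $H_j(Z)$, and $y_j$ is nonzero on the lift.

Thus $\bar y_j$ pairs nontrivially with a bar cycle $\sum[t'|t'']$ whose entries come from $H_*(L)$. It follows that $\bar y_j$ is nonzero modulo the $\bar y_{2^i+1}$. On the other hand $\bar y_j$ maps to zero in $E_2(L)$, because $y_j$ vanishes on $X$ and no differential $d_r$ with $r\ge2$ hits filtration 2. Comparing the presentations of $E$ and $E_2(L)$ proves the lemma. ∎

**Lemma 6.** *The differential $d_2$ is given by (2) on $s_8,s_{12},s_{14}$, and $d_2m=0$.*

*Proof.* The fibre of $(a,\kappa):BK\to K(\mathbb Z/2,2)\times K(\mathbb Z,4)$ is $BString(16)$. It is 7-connected with $\pi_8=\mathbb Z$, and its $H^8$ is spanned by the Stiefel–Whitney class $w_8$. Let $k$ be the transgression of $w_8$. Then $k$ vanishes on $BK$. It is the reduction of an integral class, so $Sq^1k=0$.

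If $k$ were zero, some class $w_8+\lambda w_4^2$ on $BSpin(16)$ would come from $BK$. It would then be unchanged on twisting $\mathbb R^{16}$ by the nontrivial character $x$ of an extra factor $\langle\nu\rangle$. But $w_8$ acquires the term $w_7x$, which a square cannot cancel. So $k\ne0$.

Suppose that $k$ lies in the span of
$$c\kappa,\quad ab\kappa,\quad b\,Sq^2\kappa,\quad a\,Sq^3\kappa .$$
On the subgroup of Lemma 2(a) these restrict to $a^2c$, $a^3b$, $b^3$ and $0$. The first three are independent: restriction to a hyperbolic plane, as in (1), allows only their sum as a relation, and the irreducible form $q$ does not divide $Sq^1q$. So $k=a\,Sq^3\kappa$, which contradicts $Sq^1k=0$.

Hence $k$ gives a nontrivial relation of degree 9 among $a,b,c,d$ in $R$. By (1) it can only be $b^3+a^2c+a^3b=0$. So $b^3+a^2c$ is a boundary, necessarily $d_2s_8$. Applying $Sq^4$, $Sq^6$ and $Sq^7$ and using (8) gives the other formulas. ∎

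Let $U_k\subset R$ be the span of the monomials in $a,b,c,d$ with at least $k$ factors. By (1), $\rho(U_k)\subset(u^k)$. Put
$$z=a^2s_{14}+b^2s_{12}+c^2s_8 .$$

**Lemma 7.**

(a) *$F^kR^n\subset U_k$ if $n\le17$ and $k\ge3$, or if $n\le19$ and $k\ge4$.*

(b) *The elements $m$ and $e$ are permanent cycles in $E_r(\tilde K)$.*

(c) *Let $m$ and $e$ also denote classes of $R$ that they represent. Then $u$ does not divide $\rho m$.*

*Proof.* (a) The subring of $E$ generated by $a,b,c,d,m,s_8,s_{12},s_{14}$ comes from $E_2(\tilde K)$. By (7), it agrees with $E_2(\tilde K)$ in degrees at most 19 and filtrations at least 3. By Lemma 6, it is the Koszul complex over $Q$ on $\Delta_{12},\Delta_{13},\Delta_{23}$.

By the Hilbert–Burch theorem, its homology is generated over $Q$ by $1$, $z$ and $z'=bs_{14}+cs_{12}+ds_8$. In the range above, it is therefore spanned by polynomials in $a,b,c,d$ together with
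$$ae,\ z\ \ (\text{degree }18),\qquad be,\ a^2m,\ az'\ \ (\text{degree }19).$$
These five classes have filtration exactly 3, which proves (a).

(b) The ring $\mathbb F_2[a,b,c,d]/(\Delta_{12},\Delta_{13},\Delta_{23})$ is Cohen–Macaulay of dimension 2. The element $a$ is a parameter, and inverting it gives $\mathbb F_2[a^{\pm1},b]$. So the ring is a domain, and is isomorphic to $\mathbb F_2[uv,uv^2,uv^4,uv^8]$.

A later differential on $m$ or $e$ would hit a polynomial $\beta(a,b,c,d)$ of some length $k\ge4$. By (a), $\beta\in U_{k+1}$ in $R$. Then (1) gives $\beta(uv,uv^2,uv^4,uv^8)=0$, so $\beta$ was already zero in $E_3$.

(c) The primitive in $H^7(\tilde K)$ is not a power of the class of degree 1, so it restricts nontrivially to $String(16)$. By (8), $\sigma m$ is $Sq^7$ of this primitive. Since $BString(16)$ is 7-connected, $\sigma$ is injective on its $H^{15}$. Hence $m$ restricts to $Sq^7w_8=w_{15}$. By Lemma 2(b), the restriction of $\rho m$ to $\ker u$ is the product of the 15 nonzero characters. ∎

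**Lemma 8.** *The differential $d_2$ is given by (2) on $s_{18},s_{20},s_{24}$.*

*Proof.* Since $d^2=0$ in $E$, the sequence (7) and the proof of Lemma 7(a) give a relation in $R$ of the form
$$d^2=af+\zeta,\qquad f=\lambda e+\lambda'y .$$
Here $\zeta\in F^3R$ has leading term $\mu z$, and $\lambda,\lambda',\mu\in\mathbb F_2$. We show that $\lambda=\mu=1$.

We have $Sq^1y=0$. By (8) and Lemma 7(a), $Sq^1e\in U_3$ and $Sq^1\zeta\equiv\mu(a^2m+c^2d)$ modulo $U_4$. Applying $Sq^1$ to the relation gives
$$bf+\mu(a^2m+c^2d)\in U_4. \tag{9}$$
If $\mu=0$, then $u^2$ divides $\rho f$. So $u^3$ divides $\rho(d^2)$, contrary to (1). Thus $\mu=1$. Now (9) and Lemma 7(c) show that $u$ divides $\rho f$ exactly once.

If $\lambda=0$, it follows that $\rho y$ is a nonzero multiple of $u$. Since $Y$ vanishes in degrees 1 to 15, the action of $K(\mathbb Z,3)$ on $B\tilde G$ takes $y$ to $y\otimes1+1\otimes y'$ with $y'$ primitive. There is no nonzero primitive in $H^{16}(K(\mathbb Z,3))$. So $\rho y$ does not depend on the lift $BA\to B\tilde G$, and is therefore $GL(A)$-invariant. It is then divisible by all 31 linear forms, which is impossible in degree 16. Thus $\lambda=1$.

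Restricting (9) to $X$, where $y=0$, shows that $be+a^2m+c^2d$ is a boundary in the spectral sequence of $L$. It must be $d_2s_{18}$. By (8), applying $Sq^2$ and then $Sq^4$ gives the boundaries $ce+b^2m$ and $de+c^2m$. Their only possible sources are $s_{20}$ and $s_{24}$. ∎

From now on, $j$ ranges over the degrees in Theorem 2(iv) other than $16,30,31$.

**Proposition 2.** $E_3(D)\cong H(\mathcal K)\otimes\mathbb F_2[\bar y_j]$.

*Proof.* Since $D$ is only a module, we must check that $d_2$ is a derivation of $E$. Let $\delta$ be the derivation which agrees with $d_2$ on the generators. The Leibniz rule holds for $d_2$ whenever one factor lies in $\ker\tau$. So
$$Z_0=\{x\in\ker\tau:\ d_2x=\delta x\}$$
is a subring, and $d_2-\delta$ is $Z_0$-linear. This subring contains every generator other than $s_{18},s_{20},s_{24}$. By Lemma 5 it contains the squares of these three.

The elements $p_n=\tau(s_n)$, for $n=18,20,24$, are scalar multiples of $b,c,d$ respectively. Moreover $p_ns_{n'}+p_{n'}s_n\in Z_0$. If $p_{18}\ne0$, then after inverting the non-zero-divisor $b$, the ring $E$ is spanned over $Z_0$ by $1$ and $s_{18}$. If $p_{20}\ne0$, the same holds with $c$ and $s_{20}$. If both vanish, $E$ is spanned over $Z_0$ by $1$ and $s_{24}$. In every case $d_2=\delta$.

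By Lemma 5, $E$ is free over $Q\otimes\mathbb F_2[\bar y_j]$ on the squarefree monomials in the $s_n$. Lemmas 6 and 8 now identify $(E,d_2)$ with $\mathcal K\otimes\mathbb F_2[\bar y_j]$. ∎

We can now prove parts (a) and (c) of Theorem 1. Put $M=H(D)$ and $Y'=\mathbb F_2[y_{30},y_{31},y_j]$. There is an exact sequence
$$0\to R/yR\to M\to\operatorname{ann}_R(y)\to0 .$$
By Lemma 3, $M$ is finitely presented over $Y'$, of rank at least 3751. By Propositions 1 and 2,
$$HS(E_3(D))=p(t)\,HS(Y'),\qquad p(1)=3751 .$$

By Lemma 7(b), all later differentials are linear over $Q\otimes\mathbb F_2[\bar y_j]$. By Proposition 1, $E_3(D)$ is free over $\mathbb F_2[f_1,f_2,\bar y_j]$ for two parameters $f_1,f_2\in Q$ homogeneous in degree. The image of a first nonzero later differential would contain a shifted copy of this polynomial ring. Dividing Hilbert series by $HS(Y')$ and letting $t\to1$ would then give $\operatorname{rank}M<3751$. Hence $E_3(D)=E_\infty(D)$.

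It follows that $M$ is free over $\mathbb F_2[y_j]$, and that $\bar M=M/(y_j)M$ has associated graded module $H(\mathcal K)$. So $\bar M$ is Cohen–Macaulay of dimension 2 over $\mathbb F_2[a,b,c,d,m,e]$. It is also finitely generated over $\mathbb F_2[y_{30},y_{31}]$, and the two actions commute. Thus $y_{30},y_{31}$ is a system of parameters for $\bar M$, hence a regular sequence. We conclude that $M$ is free over $Y'$, of rank 3751.

Let $R_0\subset R$ be the $y$-power torsion. Then $R_0/yR_0$ embeds in $R/yR\subset M$. The quotient of $R/yR$ by this submodule already has rank 3751 over $Y'$, by Lemma 3. So $R_0/yR_0$ is torsion-free of rank zero, and $R_0=0$. Hence $M=R/yR$, and $R$ is free over $Y$.

The Eilenberg–Moore spectral sequence now gives $H^*(X)=R\otimes_Y\mathbb F_2$, with Poincaré polynomial $p(t)$. In particular $\dim H^*(X)=|X^A|$. By the localization theorem, the Serre spectral sequence for $H_A^*(X)$ therefore collapses. This proves (a) and (c), and shows that
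$$H^*(X)=H_A^*(X)/H^{>0}(BA)H_A^*(X).$$

For (b) we use the Chang–Skjelbred lemma for 2-tori [CS], [AFP]. It says that when $H_A^*(X)$ is free, it embeds in $H_A^*(X^A)$ as the intersection of the images of the rings $H_A^*(X^{\ker\chi})$.

The centralizer of $\ker\chi$ has identity component $T_\chi$. So the component of $X^{\ker\chi}$ through $g\in X^A$ is its $T_\chi$-conjugacy class $T_\chi(g)g$. This is a torus, of dimension $r$ say, on which $A/\ker\chi$ acts by inversion. Its fixed points form $T_\chi(g)[2]\,g\cong\mathbb F_2^r$.

As an $A$-space, the torus is a product of $r$ copies of the one-point compactification of the real character $\chi$. The Thom class of the $i$th factor restricts on the fixed points to $\chi\xi_i$, where $\xi_i$ is the $i$th coordinate on $\mathbb F_2^r$. The image of its equivariant cohomology is thus spanned over $H^*(BA)$ by the functions $\chi^k\xi_{i_1}\cdots\xi_{i_k}$.

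A polynomial of degree less than $k$ sums to zero over every $k$-dimensional affine subspace of $\mathbb F_2^r$. Conversely, the coefficient of $\xi_{i_1}\cdots\xi_{i_k}$ in a function is its sum over the corresponding coordinate subspace. So a function lies in this image exactly when its sum over every $k$-dimensional affine subspace is divisible by $\chi^k$. These are the congruences defining $\mathcal F$, and Theorem 1 follows. ∎

## 4. Appendix

Expanding $p(t)$ gives the Betti numbers $b_n=\dim H^n(X;\mathbb F_2)$ below. The remaining ones are $b_{64}=65$ and $b_{128-n}=b_n$.

| $n$ | $b_n$ |
|---|---|
| 0–15 | 1, 0, 1, 1, 1, 2, 2, 2, 3, 3, 4, 4, 5, 4, 6, 6 |
| 16–31 | 7, 8, 9, 9, 12, 10, 13, 13, 15, 15, 18, 18, 21, 22, 24, 24 |
| 32–47 | 30, 27, 32, 31, 32, 33, 37, 35, 40, 38, 42, 42, 48, 45, 51, 50 |
| 48–63 | 52, 52, 55, 52, 60, 56, 61, 60, 64, 60, 65, 61, 64, 63, 64, 58 |

Neither the dimension nor the Euler characteristic of $X$ entered the computation of $p(t)$. The equalities $\deg p=128$ and $p(-1)=135$ are therefore independent checks.
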